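# Existence and location of the blocking transition in deposition with a poisoning species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ballistic deposition with an active and a poisoning species has a growing phase and a blocked phase in every dimension $d\ge1$. For small impurity probability $p$, every column grows linearly in time, and the time-averaged deposition rate tends to one as $p\to0$. Above an explicit value of $p$, the rate decays exponentially. In high dimensions the blocking threshold satisfies $1-p_c\sim1/d$, twice the value obtained by ignoring the heights. We also prove that, in the critical region of one- and two-dimensional substrates, the heights of blocked deposits scale as the blocking times.

---

A species that passivates the surface on which it lands slows the growth of a film, and a large enough flux may stop it. Motivated by the effects of phosphine on silicon deposition and of boron on diamond deposition, Aarão Reis [1] introduced a ballistic model with active particles $A$ and poisoning particles $B$, related to the model of Ref. [2]. His simulations show a transition to a blocked phase at $p_c\approx0.20715$ in $d=1$ and $p_c\approx0.4902$ in $d=2$. The measured exponents are those of directed percolation (DP), which he explained by an analogy with the contact process.

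To our knowledge, it has not been proved that growth survives for any $p>0$. Survival is not automatic, since a two-species solid-on-solid model is found to be blocked for every $p>0$ [3]. The difficulty here is that a poisoned column can be revived only by a higher neighbor. An impurity at a great height is therefore an obstacle for a long time, and a fluctuation that speeds up growth can do harm by placing an impurity higher. This prevents a direct comparison with a supercritical contact process. It also removes the monotonicity behind the rigorous theory of pure ballistic deposition [4–6].

Here we prove that both phases exist in every dimension, and we locate the transition asymptotically as $d\to\infty$. We first describe the model. We then treat the growing and blocked phases in arbitrary dimension, including $d=1$, give sharper results for $d\ge2$, and close with a discussion.

Columns are indexed by $x\in\mathbb Z^d$, $|x|$ is the $\ell^1$ norm, and the height $h(x,t)$ is right-continuous in $t$. Initially every column has height $0$ and top $A$. The columns receive attempts at the times of independent Poisson processes of rate one. An attempt carries $B$ with probability $p\in(0,1)$ and $A$ with probability $q=1-p$. A particle incident on $x$ becomes its new top, at height

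$$\max\Big(\{h(x)+1:\ x\text{ has top }A\}\cup\{h(y):\ |y-x|=1,\ y\text{ has top }A,\ h(y)>h(x)\}\Big).\tag{1}$$

If this set is empty, the attempt is rejected. Otherwise a top particle attaining the maximum, chosen by a fixed rule, is the *parent* of the new particle. The deposition rate $r(t)$ is the probability that the set is nonempty.

A *chain* of length $m$ and duration $u$ ending at $(x,t)$ is a sequence of $m$ attempts at increasing times in $(t-u,t]$. Consecutive attempts lie in equal or adjacent columns, and the last lies in $x$. The expected number of such chains is at most $[(2d+1)u]^m/m!$, so

$$P(\text{such a chain exists})\le e^{-m}\qquad\text{if } m\ge8(2d+1)u.\tag{2}$$

In particular, the process is well defined. The ancestors of a particle form a chain, along which the height rises by at most one per step. With $K=10(2d+1)$, a union bound over columns and integer times gives

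$$h(y,t)\le Kt+|y|+\Gamma\qquad\text{for all }y\text{ and }t\ge0,\tag{3}$$

where $\Gamma\ge0$ has an exponential tail, uniformly in $p$.

We begin with small $p$.

**Theorem 1.** *For every $d\ge1$ and $\varepsilon\in(0,1)$ there is $p_0>0$ such that the following holds for $p\le p_0$. Almost surely, every column $x$ satisfies*

$$\liminf_{T\to\infty}\frac1T\int_0^T\mathbf 1\{x\text{ has top }A\text{ at time }t\}\,dt\ge1-\varepsilon .$$

*Consequently $\liminf h(x,T)/T\ge1-\varepsilon$ almost surely, and $\liminf T^{-1}\int_0^Tr(t)\,dt\ge1-\varepsilon$.*

The proof follows an upper envelope of the surface, which automatically accounts for all high impurities. The envelope is a sup-convolution, as in the theory of viscosity solutions [7]. We control it with a hierarchy of sparse defects, in the manner of Gács [8].

Set $h(y,s)=s$ for $s<0$, and extend the Poisson processes to negative times, where they have no effect. For $z=(x,t)$ put $\|z\|=\max(|x|,|t|)$, and let $Q(z,R)$ be the closed ball in this norm. A *cell* is a set $\{x\}\times[j,j+1]$ with $j\in\mathbb Z$.

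Call $z$ *$u$-fast* if a chain of duration $u$ and length at least $(K-1)u$ ends there. By Eq. (2), a cell contains a $u$-fast point with probability at most $e^{-u}$ when $u\ge8$. If $(x,t)$ is not $u$-fast, following ancestors gives a column $y$ with

$$|y-x|\le Ku,\qquad h(y,t-u)\ge h(x,t)-Ku.\tag{4}$$

Below, $C$ denotes constants depending only on $d$ and $\varepsilon$, and $L_0$ is a multiple of 4 that is large in terms of them. Define

$$L_{n+1}=L_n^{3/2},\qquad R_n=L_n^{5/4},\qquad \delta_n=L_n^{-1/8},$$

$$a_n=\tfrac1{16}+\sum_{m<n}\delta_m,\qquad v_n=\tfrac14-\sum_{m<n}\delta_m,\qquad b_n=\frac{50K}{\varepsilon}+\sum_{m\ge n}\delta_m .$$

For large $L_0$ we have $a_n\le1/8$, $v_n\ge3/16$ and $\lfloor v_nL_n\rfloor\ge L_n/6$. The envelope of a compact set $S$ of space-time points is

$$\Psi_n^S(x,t)=\max\{h(y,s)-b_n|x-y|+a_n(t-s):\ (y,s)\in S,\ s\le t\}.\tag{5}$$

The maximum is attained because $h$ is upper semicontinuous. We call the expression in braces the *score* of $(y,s)$ at $(x,t)$. The triangle inequality gives

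$$\Psi_n^S(x,t)\ge\Psi_n^S(y,s)-b_n|x-y|+a_n(t-s)\qquad(s\le t).\tag{6}$$

A point $z$ is an *$n$-record* if $\Psi_n^{Q(z,R_n)}(z)=h(z)$.

For each pair of columns $x,y$, fix a shortest path $x=x_0,x_1,\dots,x_j=y$, and put $x_i=y$ for $i>j$. A point $z=(x,t)$ is *$0$-bad* unless both of the following hold:

- The ball $Q(z,R_0)$ contains no $B$ attempt.
- For each $y$ with $|y-x|\le L_0/4$, there are attempts in the columns $x_1,\dots,x_{L_0/2}$, in this order, during $(t+L_0/4,\,t+L_0]$.

Recursively, $z$ is *$(n+1)$-bad* if $Q(z,R_{n+1}/2)$ contains two $n$-bad points at distance greater than $3R_n$, or contains a $u$-fast point for $u=33R_n$ or $u=2L_{n+1}$.

Whether $z$ is $n$-bad depends only on the attempts in $Q(z,R_n)$. Hence the probability $\pi_n$ that a cell contains an $n$-bad point obeys

$$\pi_{n+1}\le L_n^{4(d+1)}\pi_n^2+2L_n^{2(d+1)}e^{-R_n}.$$

The second condition at scale $0$ fails somewhere in a cell with probability exponentially small in $L_0$. Choosing first $L_0$ large and then $p_0$ small, we obtain by induction

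$$\pi_n\le L_n^{-10(d+1)}\qquad(n\ge0).\tag{7}$$

**Lemma 1.** *Let $z=(x,t)$ be a $0$-record that is not $0$-bad, and let $|y-x|\le L_0/4$. Then $h(y,t+L_0)\ge h(z)+L_0/4$. If $t\ge-L_0/4$, column $y$ has top $A$ throughout $[t+L_0,t+R_0]$.*

*Proof.* The case $t<-L_0/4$ is immediate, so suppose $t\ge-L_0/4$. A top $B$ present within distance $L_0/4$ of $x$ during $[t,t+R_0]$ was deposited before $t-R_0$. Since $z$ is a record, its height is at most $h(z)+b_0L_0/4-a_0R_0<h(z)$. In this region, therefore, every top of height at least $h(z)$ is an $A$.

It follows that the successive attempts in $x_1,\dots,x_j$ leave each of these columns at height at least $h(z)$. At least $L_0/4$ attempts in $y$ remain, and each raises it by at least one. ∎

**Lemma 2.** *Let $z=(x,t)$ be an $n$-record that is not $n$-bad, and let $|y-x|\le v_nL_n$. Then*

$$\Psi_n^{Q(z,R_n)}(y,t+L_n)\ge h(z)+v_nL_n .$$

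*Proof.* Lemma 1 gives the case $n=0$. Assume the statement for $n$. Let $z_0=(0,t_0)$ be an $(n+1)$-record that is not $(n+1)$-bad, and put $h_0=h(z_0)$. Drop the index $n$ from $a,b,v,\delta$, and write

$$\ell=L_n,\quad\rho=R_n,\quad L=L_{n+1},\quad R=R_{n+1},\quad Q=Q(z_0,R/2),\quad\Psi=\Psi_n^Q .$$

Then $\ell=\delta^2\rho$, $\rho=\delta^2L$ and $L=\delta^3R$.

*(i) Maximizers are near $z_0$.* For $(y,s)\in Q$ with $s\le t_0+2L$,

$$h(y,s)\le h_0+(b-\delta)|y|+(a+\delta)(s-t_0)+CL .$$

For $s\le t_0$ this follows from the record property. For $s>t_0$, first apply Eq. (4) at $(y,t_0+2L)$ with $u=2L$.

Thus, if $z=(x,t)$ has $t\le t_0+2L$, the score of $w\in Q$ at $z$ is at most $h_0-\delta\|w-z_0\|+C\|z-z_0\|+CL$. For such $z$ and any $M\ge L$, every maximizer $w$ of $\Psi(z)$ therefore satisfies

$$\|w-z_0\|\le CM/\delta\qquad\text{whenever }\|z-z_0\|\le M\text{ and }\Psi(z)\ge h_0-M.\tag{8}$$

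Call $z$ *admissible* if these conditions hold with $M=L\delta^{-3/2}$. Its maximizers $w$ then lie within $C\delta^{1/2}R\le R/4$ of $z_0$, so $Q(w,\rho)\subset Q$. By maximality and the triangle inequality, they are $n$-records.

*(ii) The envelope advances.* Suppose that $z=(x,t)$ is admissible and has a maximizer $w=(y,s)$ that is not $n$-bad. Let $|e|\le v\ell$. The induction hypothesis gives $\Psi(y+e,s+\ell)\ge h(w)+v\ell$. Equation (6) then gives

$$\Psi(x+e,t+\ell)\ge\Psi(x,t)+v\ell.\tag{9}$$

*(iii) The defect matters only for a time $C\rho$.* The set $D$ of $n$-bad points in $Q$ has diameter at most $3\rho$. If $D$ is nonempty, choose $(x_D,t_D)\in D$ whose height $h_D$ is at least $\sup_Dh-1$. At $(x,t)$, every point of $D$ has score at most

$$\Phi(x,t)=h_D-b|x-x_D|+a(t-t_D)+4b\rho .$$

We claim that there is a constant $C_1\ge3$ with the following property. If $\|z-z_0\|\le L$, $\Psi(z)\ge h_0$ and $|t-t_D|>C_1\rho$, then no maximizer of $z=(x,t)$ lies in $D$.

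This is clear for $t<t_D-3\rho$. Suppose that $t>t_D+C_1\rho$ and that a maximizer lies in $D$. By Eq. (8), $D$ is within $CL/\delta$ of $z_0$, and $h_D\ge h_0-CL/\delta$. These bounds make all points used below admissible.

Equation (4) with $u=33\rho$ gives a column $y_1$ within $33K\rho$ of $x_D$ such that

$$\Psi(y_1,t_D-33\rho)\ge h_D-33K\rho .$$

Before time $t_D-3\rho$ no maximizer lies in $D$. During that period we apply Eq. (9) repeatedly, each time moving a distance $\lfloor v\ell\rfloor$ farther from $x_D$. We reach a point $(y_2,t_2)$ with $t_D-3\rho\le t_2\le t_D$ and $5\rho\le|y_2-x_D|\le C\rho$. Since $b>33K$,

$$\Psi(y_2,t_2)\ge h_D-33K\rho>h_D-b\rho\ge\Phi(y_2,t_2).$$

By Eq. (6), $\Psi-\Phi$ is nondecreasing in time in each column. Hence $D$ supplies no maximizer in column $y_2$ from time $t_2$ on. Equation (9) with $e=0$ now increases $\Psi-\Phi$ in that column by at least $(v-a)\ell\ge\ell/16$ per step.

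By time $t_D+C_1\rho$, for a suitable $C_1$, the difference exceeds $2b|y_2-x_D|$. Both functions are $b$-Lipschitz in space, and $\Phi$ is a cone with apex $x_D$. So at every later time and for every $x$,

$$\Psi(x,\cdot)>\Phi(y_2,\cdot)+2b|y_2-x_D|-b|x-y_2|\ge\Phi(x,\cdot).$$

This contradicts the assumption that a maximizer lies in $D$, and proves the claim.

*(iv) Reaching the target.* Let $|y|\le(v-\delta)L$. Start at $z_0$ and advance in time steps of length $\ell$. During steps that begin within $C_1\rho$ of $t_D$, stay in place, so that $\Psi$ does not decrease. During all other steps, use Eq. (9) to move up to $\lfloor v\ell\rfloor$ towards $y$, staying at $y$ once it is reached.

The useful steps completed by time $t_0+L$ have total duration at least $(1-C\delta^2)L$. Hence we reach $y$, and

$$\Psi(y,t_0+L)\ge h_0+(v-\delta)L=h_0+v_{n+1}L_{n+1}.$$

Since $\Psi_{n+1}^{Q(z_0,R)}\ge\Psi$, the induction is complete. ∎

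*Proof of Theorem 1.* Now let $\Psi$ be the envelope of all space-time, with slopes $a=\lim a_n$ and $b=50K/\varepsilon$. By Eq. (3) its maximum is attained, and $0\le\Psi(0,t)\le Kt+\Gamma$ for $t\ge0$. It dominates every $\Psi_n^S$, and its maximizers are $n$-records for every $n$.

Call an integer $t$ *clear* if, for every $n$, the ball $Q((0,t),L_{n+1})$ contains no $n$-bad point. By Eq. (7) and the ergodic theorem, the clear integers have density at least $1-\varepsilon/2$ when $L_0$ is large.

Let $t\ge L_0$ be clear, and let $w=(y,s)$ be a maximizer of $\Psi(0,t)$. Let $n$ be the least index with $\|w-(0,t)\|\le L_{n+1}$, so that Lemma 2 applies to $w$. We must have $t-s<L_n$. Otherwise Lemma 2 and Eq. (6) would give $\Psi(0,t)\ge\Psi(0,t)+(v_n-a)L_n$. There are now two cases.

If $|y|\le L_0/4$, then $n=0$. By Lemma 1, column $0$ has top $A$ throughout $[t+L_0,t+L_0+1]$.

If $|y|>L_0/4$, call $t$ *far*. Then $|y|\ge L_n/4$. Apply Lemma 2 with a target that is $\lfloor v_nL_n\rfloor$ closer to the origin than $y$. With Eq. (6), this gives

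$$\Psi(0,t+L_n)\ge\Psi(0,t)+bL_n/6.\tag{10}$$

For far $t<T$ and large $T$, Eq. (10) and the upper bound on $\Psi$ force $L_n\le T$. Working from left to right, cover the far integers below $T$ by disjoint intervals $[t,t+L_n)\subset[0,2T]$ on which Eq. (10) holds. Their total length is at most $6(2KT+\Gamma)/b$, and each contains at most $2L_n$ integers. The far integers thus have upper density at most $24K/b<\varepsilon/2$.

This proves the first assertion for $x=0$, and hence for all $x$. A top $A$ accepts every attempt, so the other assertions follow from the law of large numbers for Poisson martingales and from Fatou's lemma. ∎

We turn to the blocked phase. Let $H=\lim_{t\to\infty}h(0,t)$. Let $\tau_t$ be the time of the last deposition in column $0$ up to time $t$, or $0$ if there is none, and put $\tau=\lim\tau_t$.

If a column grows forever, it receives infinitely many particles above any given height. Each has conditional probability $q/2$ of being an $A$ that is still on top at the next attempt in a given neighbor. So the neighbor also grows forever, almost surely. By ergodicity, for each $p$ either all columns grow forever or all have finite final height, and in the second case we say that the deposit is *blocked*.

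Monotonicity in $p$ is not known. We therefore let $p_-$ be the infimum of the values at which the deposit is blocked, and $p_+$ the supremum of those at which it is not. Theorem 1 gives $p_->0$.

**Theorem 2.** *(a) If $q^2+(2d+1)q<2$, then $E\,e^{\theta(H+\tau)}<\infty$ for some $\theta>0$, and $r(t)=O(e^{-\theta t})$.*

*(b) Fix $q_0<2/(2d-1)$ with $q_0\le1$, and fix $m\ge1$. There are constants $c,C'>0$ such that, for all $q\le q_0$ and all $t\le\infty$,*

$$c\|\tau_t\|_m-C'\le\|h(0,t)\|_m\le K\|\tau_t\|_m+C',$$

*where $\|\cdot\|_m$ is the $L^m$ norm.*

*Proof.* The vertical child of an $A$ particle can be deposited only at the next attempt in its own column. A lateral child can be deposited only at the first subsequent attempt in the neighboring column, because afterwards that column is no longer lower. This attempt must also precede the next one in the parent's column. Finally, a particle born laterally has no child in its parent's column.

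An ancestral line is thus encoded by a word of vertical and lateral steps with no immediate lateral reversal. The word and its final column determine the attempts involved. All of them except the last must carry $A$, and the final height is the number of vertical steps.

Weight a particle deposited at time $s$ and height $k$ by $e^{\theta s+\kappa k}$, with $0\le\theta<1$. By the strong Markov property, a vertical step contributes a factor $f=e^\kappa/(1-\theta)$, and a lateral step contributes $g=1/(2-\theta)$. Summing over a possibly empty run of lateral steps gives

$$\Lambda=1+\sum_{j\ge1}2d(2d-1)^{j-1}(qg)^j=\frac{1+qg}{1-(2d-1)qg}.$$

Summing over all nonempty words, we obtain

$$E\sum_{\text{particles deposited in }0}e^{\theta s+\kappa k}\le\frac1q\left(\frac{\Lambda}{1-qf\Lambda}-1\right),\tag{11}$$

provided $(2d-1)qg<1$ and $qf\Lambda<1$. The right side increases with $q$.

At $\theta=\kappa=0$ these conditions reduce to the hypothesis of (a), so they also hold for small $\theta=\kappa>0$. This gives the exponential moment. A top $A$ is always covered later, so $r(t)\le(2d+1)P(\tau>t)$, and (a) follows.

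For (b), choose $\theta\in(0,1)$ with $(2d-1)q_0<2-\theta$, and then $\kappa<0$ so that $q_0f\Lambda<1$ at $q=q_0$. By Eq. (11), $E\exp(\theta\tau_t-|\kappa|h(0,t))$ is bounded uniformly in $q\le q_0$ and $t<\infty$. This gives the lower bound. The upper bound follows from Eq. (3) at time $\tau_t$, and the case $t=\infty$ follows by monotone convergence. ∎

Part (b) covers all $p$ in $d=1$ and all $p>1/3$ in $d=2$, so it includes both measured critical points. In particular, the mean blocked height $H_s=EH$ and the mean blocking time $E\tau$ must diverge with the same exponent. Ref. [1] used this identification to predict the scaling of $H_s$.

In two or more dimensions, a single height level can spread across the whole substrate. This gives explicit bounds on the threshold.

**Theorem 3.** *For every $d\ge2$ we have $p_-\ge0.08$. For all sufficiently large $d$,*

$$\frac1{d+1}\le1-p_+\le1-p_-\le\frac{1+80\,d^{-1/3}}{d}.\tag{12}$$

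*Proof.* The first inequality in Eq. (12) follows from Theorem 2(a). For the bounds on $p_-$, we compare each level with the percolation model of a spatial epidemic [9], using exposure clocks similar to Sellke's [10].

*(i) Percolation at one level.* Fix $k\ge1$, and let $T_x$ be the first time that $h(x,\cdot)\ge k$. Before $T_x$, call $x$ *ready* if an attempt would raise it to height at least $k$. Give each column three clocks. The first runs while it is ready, the second while it is below $k$ and not ready, and the third after $T_x$.

We use the multivariate time-change theorem [11]. It states that counting processes with no common jumps and continuous compensators become independent Poisson processes when each is read on the clock of its compensator. A process whose clock stops is continued by an independent Poisson process. Hence the $A$ and $B$ attempts on all these clocks are independent Poisson processes of rates $q$ and $p$.

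Let $\eta_x$ and $\zeta_x$ be the time and species of the first attempt on the first clock. Let $\xi_x$ be the time of the first $B$ attempt on the third clock. Call $x$ a *seed* if the first $k-1$ attempts on its second clock carry $A$. All these variables are independent.

A seed has $T_x<\infty$. Otherwise all its attempts would fall on the second clock. The first $k-1$ would give it a top $A$ at height at least $k-1$, and the next would raise it to level $k$.

Draw an arrow $x\to y$ between neighbors if $\zeta_x=A$ and $\xi_x>\eta_y$. If $T_x<\infty$, column $x$ then has a top $A$ at height at least $k$ throughout $(T_x,T_x+\xi_x)$. During this interval $y$ is ready unless it has already reached level $k$. Since $\xi_x>\eta_y$, we get $T_y<\infty$.

Let $\vartheta$ be the probability that infinitely many columns have a directed path to the origin. It does not depend on $k$. On this event, one of those columns is almost surely a seed. Thus $P(H\ge k)\ge\vartheta$ for every $k$, and the deposit is not blocked if $\vartheta>0$.

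*(ii) The bound for $d\ge2$.* Put $s=\ln(1+1/p)$, and call $x$ open if $\zeta_x=A$ and $\eta_x<s<\xi_x$. Adjacent open columns have arrows in both directions. Columns are open independently, with probability $qp^p/(1+p)^{1+p}$. This decreases in $p$ and exceeds $0.69$ at $p=0.08$. The site percolation threshold of $\mathbb Z^2$ is below $0.68$ [12], so $\vartheta>0$ for $p\le0.08$.

*(iii) Large $d$.* We use a branching approximation with a projection to the plane, as in Ref. [13]. Keep only the arrows with $p\xi_x>\eta_y$. Given the uniform variable $U_y=e^{-\eta_y}$, each neighbor points to $y$ independently with probability $qU_y$. This reduced model is increasing in $q$, so we may take

$$q=\frac{1+5\gamma}d,\qquad\gamma=16d^{-1/3}\le\frac1{10}.$$

Put $m=\lfloor\gamma d\rfloor$, $N=\lceil20/\gamma\rceil$ and $M=\lceil8N/\gamma\rceil$. Then $22M+2\le\gamma d$.

Project a column to $\mathbb Z^2$ by summing its first $m$ coordinates and summing its next $m$ coordinates. Call the preimages of points *fibers*. A column has $2d-4m$ neighbors in its own fiber, and $m$ in each of the two next fibers in the positive directions.

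To *test* $x$ from $y$, reveal $\zeta_x$ and $\xi_x$, and declare $x$ *found* if it points to $y$. To *expand* a found column $y$, reveal $U_y$ and test some of its untested neighbors: $n_0=2d-4m-11M$ in its own fiber, and $n_1=m-11M$ in each next fiber.

With positive probability, $N$ given neighbors of the origin in its fiber all point to it. Starting from these, we process the fibers in increasing order of the sum of their two coordinates. A fiber that has received $N$ found columns is processed by expanding $M$ of its found columns in turn. It *succeeds* if it does not run out of such columns and delivers at least $N$ found columns to each next fiber.

Enough untested neighbors are always available. The relevant earlier tests came from the origin and from at most five fibers, each with at most $M$ expansions. Two columns have at most two common neighbors. Excluding the origin as well, at most $10M+3\le11M$ neighbors are unavailable.

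Each expansion therefore finds $X$ columns in its own fiber and $Y$ in a given next fiber, independently of earlier expansions. Given $U$, these numbers are binomial with parameters $(n_0,qU)$ and $(n_1,qU)$. Since $n_0\ge2d(1-9\gamma/4)$ and $n_1\ge\gamma d/2$,

$$EX\ge1+\gamma,\qquad E(X-1)^2\le5,\qquad EY\ge\gamma/4,\qquad EY^2\le2EY .$$

The inequality $e^{-u}\le1-u+u^2$ for $u\ge-1$ gives $Ee^{-\gamma(X-1)/5}\le1$. By the supermartingale inequality, the fiber runs out with probability at most $e^{-\gamma N/5}\le e^{-4}$. A sum of $M$ independent copies of $Y$ has mean at least $2N$. By Chebyshev's inequality, it is below $N$ with probability at most $4/N\le0.02$.

Each processed fiber thus succeeds with conditional probability at least $0.94$. The exploration dominates oriented site percolation on $\mathbb Z_+^2$ at this density, whose threshold is at most $3/4$ [14]. Hence $\vartheta>0$. ∎

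Together, the theorems give

$$0<p_-\le p_+<0.439\quad(d=1),\qquad0.08\le p_-\le p_+<0.628\quad(d=2),$$

in agreement with the simulations of Ref. [1].

Equation (12) also measures the effect of the heights. If they are ignored, a top $A$ is lost at rate $p$, and a top $B$ with an $A$ neighbor is revived at rate $q$. This is the threshold-one contact process, whose transition occurs at $q\sim1/(2d)$ [15]. In the deposit, a top particle can spread to each neighbor only once, and must do so before it is covered. This halves its mean number of lateral children and doubles the threshold.

Finally, we state what remains open. We have not proved that $p_-=p_+$ at fixed $d$, or that the exponents are those of DP, for which the evidence remains numerical and heuristic. Positivity of the mean deposition rate is proved only for small $p$, with a value of $p_0$ that we have not estimated. In the wider range covered by Theorem 3, we have shown that every column grows forever.

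---

**References**

[1] F. D. A. Aarão Reis, *Dynamic transition in deposition with a poisoning species*, arXiv:cond-mat/0207087.

[2] W. Wang and H. A. Cerdeira, Phys. Rev. E **47**, 3357 (1993).

[3] S. S. Botelho and F. D. A. Aarão Reis, arXiv:cond-mat/0112256.

[4] T. Seppäläinen, Ann. Inst. H. Poincaré Probab. Statist. **36**, 691 (2000).

[5] M. D. Penrose, J. Stat. Phys. **131**, 247 (2008).

[6] T. Sudijono, arXiv:2609.24056.

[7] M. G. Crandall, H. Ishii and P.-L. Lions, Bull. Amer. Math. Soc. **27**, 1 (1992).

[8] P. Gács, J. Stat. Phys. **103**, 45 (2001).

[9] K. Kuulasmaa, J. Appl. Probab. **19**, 745 (1982).

[10] T. Sellke, J. Appl. Probab. **20**, 390 (1983).

[11] P.-A. Meyer, in *Séminaire de Probabilités V* (Springer, 1971); O. O. Aalen and J. M. Hoem, Scand. Actuar. J. **1978**, 81; T. C. Brown and M. G. Nair, J. Appl. Probab. **25**, 210 (1988).

[12] J. C. Wierman, Combin. Probab. Comput. **4**, 181 (1995).

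[13] M. D. Penrose, Ann. Appl. Probab. **3**, 253 (1993); see also H. Kesten, in *Disorder in Physical Systems* (Oxford University Press, 1990).

[14] T. M. Liggett, Ann. Appl. Probab. **5**, 613 (1995).

[15] X. Xue, arXiv:1311.7448.
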